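\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\COT}{\mathcal{COT}_{(\C/1.5)}}
\newcommand{\La}{\Lambda}
\newcommand{\G}{\Gamma}
\newcommand{\cs}{\mathbin{\sharp}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bl}{Bl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

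\title[Planar surfaces and second order algebraic concordance]{Planar Surfaces and the Second Order Algebraic Knot Concordance Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Powell constructed a group $\AC_2$ of chain complexes which receives a homomorphism from the knot concordance group modulo $(1.5)$-solvable knots, surjects onto Levine's algebraic concordance group, and determines the metabelian Cochran-Orr-Teichner obstructions. We give a short proof of his theorem. The group laws come from the classification of planar surfaces, solvable knots are handled by a surgery which leaves the boundary untouched, and the first and second order obstructions are read off from one duality diagram.
\end{abstract}

\maketitle

\section{Introduction}

Knots in this paper are oriented, locally flat circles in $S^3$. Their topological concordance classes form an abelian group $\C$ under connected sum. Cochran, Orr and Teichner \cite{COT} filtered this group by the subgroups of $(n)$-solvable knots:
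\[\C \supset \F_{(0)} \supset \F_{(0.5)} \supset \F_{(1)} \supset \F_{(1.5)} \supset \cdots.\]
The quotient by $\F_{(0.5)}$ is the algebraic concordance group $\AC_1$ of Levine \cite{Levine}. Their obstructions to $(1.5)$-solvability come in two stages: first a metaboliser for the Blanchfield form, then an $L$-theory class for each of its elements. Powell \cite{P} collected these obstructions into a pointed set $\COT$, and showed that they all derive from a single group valued invariant. Our purpose is to give a simpler proof of his result.

\begin{theorem}[Powell {\cite[Theorem~1.1]{P}}]\label{thm:main}
There is an algebraically defined abelian group $\AC_2$ with the following properties.
\begin{enumerate}
\item There is a homomorphism $\C \to \AC_2$ which vanishes on $\F_{(1.5)}$.
\item Levine's surjection $\C \to \AC_1$ is the composite of this map and a surjective homomorphism $\AC_2 \to \AC_1$. In particular $\C \to \AC_2$ is non-trivial.
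\item There is an algebraically defined map of pointed sets $\AC_2 \to \COT$ which takes the class of a knot to its Cochran-Orr-Teichner obstruction. The $(1.5)$-level obstructions vanish for every knot which is trivial in $\AC_2$.
\item The Cheeger-Gromov $\rho$-invariants used at this level in \cite{COT} can be defined algebraically, and they detect non-zero elements of $\AC_2$.
\end{enumerate}
\end{theorem}

The maps fit into a commutative diagram, in which the dashed arrow is a map of pointed sets.
\[\xymatrix{\C \ar@{->>}[r] \ar@{->>}[drr] & \C/\F_{(1.5)} \ar[r] & \AC_2 \ar@{->>}[d] \ar@{-->}[r] & \COT \\ & & \AC_1 & }\]
As in \cite{P}, part (4) has the following consequence.

\begin{corollary}\label{cor:rank}
The kernel of $\AC_2 \to \AC_1$ has infinite rank.
\end{corollary}

The only earlier proof known to us is that of \cite{P}, which refers to the thesis \cite{Pthesis} for the monoid laws, the existence of inverses and the properties of the Blanchfield form. We keep Powell's objects and his concordance relation, in a normal form explained in Remark~\ref{rem:compare}. The proof is simplified in three places.

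First, Powell uses triads whose boundary is a torus cut into two annuli, and adds them by explicit matrices. We fix one torus complex and add by gluing to the product of a circle and a pair of pants. The monoid laws then follow from homeomorphisms of planar surfaces. So does a rule for moving a summand across a concordance, and this rule formally implies both that addition respects concordance and that inverses exist.

Second, we perform algebraic surgery on a Poincar\'e pair directly. The boundary remains the same subcomplex throughout, so the Thom complex, the boundary construction and the Poincar\'e thickening are not needed.

Third, one diagram (Proposition~\ref{prop:duality}) supplies both the metaboliser and the extension of representations. We need no cancellation lemma for metabolisers, and no separate proof that the image of a knot in $\COT$ is well defined.

The idea of doing algebraic surgery on a $(1.5)$-solution, with the dual Lagrangian protecting the Alexander module, is Powell's. The surgery formula is Ranicki's \cite[Part~I, \S4]{R80}, written here for pairs. Gluing along split inclusions follows \cite{LM,P16}. The pair of pants description of connected sum is classical; see \cite{Budney} for its systematic use. The duality argument is a form of \cite[Theorems~3.6 and~4.4]{COT}, and the examples come from \cite{COT2,CHL}. No result of \cite{P} or \cite{Pthesis} is used. For Theorem~\ref{thm:main} we quote only standard results which \cite{P} also quotes, and we state them where they are needed.

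\subsection{Organisation of the paper}
Section~\ref{sec:prelim} fixes conventions. Sections~\ref{sec:monoid} and~\ref{sec:conc} construct $\AC_2$. Part (1) of Theorem~\ref{thm:main} is proved in Section~\ref{sec:solv} and part (2) in Section~\ref{sec:first}. Section~\ref{sec:cot} recalls the Cochran-Orr-Teichner obstructions, and Section~\ref{sec:extract} proves parts (3) and (4) and the corollary.

\section{Preliminaries}\label{sec:prelim}

\subsection{Poincar\'e pairs}

Let $R$ be a ring with involution. By a \emph{complex} we mean a non-negatively graded complex of projective left $R$-modules which is chain equivalent to a finite complex of finitely generated projectives. Subcomplexes are required to be direct summands in each degree. We form $C \otimes C$ over $R$ using the involution, follow the Koszul sign rule, and put $T(x \otimes y) = (-1)^{|x||y|} y \otimes x$. Ranicki's complex of symmetric structures on $C$ is
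\[\QQ(C)_n = \prod_{s \geq 0} (C \otimes C)_{n+s}, \qquad (\partial \Phi)_s = d\Phi_s - (-1)^n\big(1+(-1)^sT\big)\Phi_{s-1},\]
where $\Phi_{-1}=0$. It is functorial in $C$ and $R$, and chain equivalences induce isomorphisms on its homology.

\begin{definition}
An \emph{$n$-dimensional Poincar\'e pair} is a complex $V$ with a subcomplex $N$ and a chain $\Phi \in \QQ(V)_n$, such that $\partial\Phi \in \QQ(N)$ and the slant product with $\Phi_0$ is a chain equivalence $(V/N)^{n-*} \to V$. By dualising, one may instead ask this of $V^{n-*} \to V/N$. When $N=0$ we speak of a \emph{Poincar\'e complex}. In general $(N,\partial\Phi)$ is a Poincar\'e complex, called the \emph{boundary} of $V$. Changing the sign of $\Phi$ gives $-V$.

An \emph{equivalence} of pairs with the same boundary is a chain equivalence which is the identity on $N$ and preserves $\Phi$ up to a boundary in $\QQ$.
\end{definition}

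Using mapping cylinders, we may allow any chain map $N \to V$ in place of an inclusion. In particular the boundary of a pair may be replaced by an equivalent Poincar\'e complex.

\begin{lemma}\label{lem:glue}
Let $Y,Y',Y''$ be Poincar\'e pairs with a common boundary $E$, which may be zero.
\begin{enumerate}
\item If $V_1$ has boundary $Y \cup_E -Y'$ and $V_2$ has boundary $Y' \cup_E -Y''$, then the pushout $V = V_1 \cup_{Y'} V_2$, with the sum of the two structure chains, is a Poincar\'e pair with boundary $Y \cup_E -Y''$.
\item The fold map $Y \cup_E -Y \to Y$, with structure chain $0$, is a Poincar\'e pair.
\end{enumerate}
\end{lemma}

The Poincar\'e complexes $Y \cup_E -Y'$ are themselves given by (1), one dimension lower.

\begin{proof}
(1) The structure chain of $Y'$ cancels in the boundary of the sum. The slant product maps the long exact cohomology sequence of
\[0 \to Y'/E \to V/\partial V \to V_1/\partial V_1 \oplus V_2/\partial V_2 \to 0\]
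to the Mayer-Vietoris sequence of $V$, commuting up to sign. On the outer terms it is the duality of $Y'$, $V_1$ and $V_2$. Apply the five lemma.

(2) The fold map sends the structure chain to $0$. It is a split surjection with kernel $Y/E$, so its cone is equivalent to the suspension of $Y/E$. Under this equivalence the duality map is that of $Y$.
\end{proof}

For a space $X$ with a regular $G$-cover, the symmetric construction is a natural chain map $C(X;\Z) \to \QQ(C(X;\Z G))$ on singular chains. It takes a fundamental chain of a compact oriented manifold to the structure of a Poincar\'e pair \cite[Part~II, \S\S2 and~6]{R80}. By naturality, the union of two manifolds along boundary components gives a pair equivalent to the union in Lemma~\ref{lem:glue}.

\subsection{Metabelian coefficients}

Put $\La = \Z[t^{\pm1}]$ and $\La_\Q = \Q[t^{\pm1}]$. For a $\La$-module $A$ put $A_\Q = \Q \otimes A$ and $R_A = \Z[\Z \ltimes A]$. There are ring maps $\La \to R_A \to \La \to \Z$, natural in $A$. We extend scalars along $\La \to R_A$, and along the maps $R_A \to R_{A'}$ induced by module homomorphisms, without changing notation. This does not affect homology with $\La$ or $\Z$ coefficients.

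If $X$ is a connected space with fundamental group $\pi$ and $H_1(X;\Z) \cong \Z$, then a loop generating $H_1$ determines an isomorphism $\pi/\pi^{(2)} \cong \Z \ltimes H_1(X;\La)$. It is natural for maps preserving the loop.

Let $S = \Q(t)/\La_\Q$. This is a divisible module over a principal ideal domain, so it is injective over $\La_\Q$. The group $\G = \Z \ltimes S$ is poly-torsion-free-abelian, so $\Q\G$ has a skew field of fractions $\K$ \cite[Proposition~2.5]{COT}. We use the following consequence of a theorem of Strebel.

\begin{lemma}[{\cite[Proposition~2.10]{COT}}]\label{lem:strebel}
Let $G$ be $\Z$ or $\G$. A complex over $\Q G$ which is acyclic with $\Q$ coefficients is acyclic with coefficients in the field of fractions of $\Q G$.
\end{lemma}

The reference treats free complexes. The projective case follows by adding contractible summands.

\section{A Monoid of Algebraic Exteriors}\label{sec:monoid}

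For a compact oriented manifold $F$, let $\Pi(F)$ be the Poincar\'e pair over $\La$ given by $S^1 \times F$ and its cover $\R \times F$. The \emph{meridian}, the \emph{torus} and the \emph{solid torus} are
\[\mu = \Pi(\mathrm{pt}) \;\subset\; E = \Pi(S^1) \;\subset\; U = \Pi(D^2).\]
Let $r$ be the reflection of the second factor of $S^1 \times S^1$ which fixes the base point. We fix a fundamental cycle of the torus which is negated by $r$, and use it on every parametrised boundary torus.

\begin{definition}\label{def:exterior}
An \emph{algebraic exterior} consists of
\begin{enumerate}
\item a finitely generated $\La$-module $H$ on which $1-t$ acts bijectively;
\item a $3$-dimensional Poincar\'e pair $Y$ over $R_H$ with boundary $E$, such that $H_*(Y/\mu;\Z)=0$ and $H_0(Y/\mu;\La)=0$;
\item an isomorphism $H \cong H_1(Y;\La)$, which we treat as an identification.
\end{enumerate}
We denote it by $Y$. We write $\simeq$ for the relation generated by isomorphisms of $H$ and equivalences of $Y$ which respect (3).
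\end{definition}

Condition (2) implies that $H_0(Y;\La) = \Z$ and $H_1(Y;\La) = H_1(Y/\mu;\La)$. The solid torus $U$ is an algebraic exterior with $H=0$.

\begin{definition}\label{def:sum}
Let $Y$ and $Y'$ be algebraic exteriors with modules $H$ and $H'$, and let $D_2$ be a disc with two holes.
\begin{enumerate}
\item The \emph{sum} $Y \cs Y'$ is obtained, over $R_{H \oplus H'}$, by gluing $Y$ and $Y'$ to the two inner tori of $\Pi(D_2)$. Its boundary is the outer torus.
\item The \emph{mirror image} $\ol{Y}$ is $-Y$, with its boundary identified with $E$ by $r$.
\item We write $\langle Y,Y' \rangle = Y \cup_E -Y'$, a Poincar\'e complex over $R_{H \oplus H'}$. The \emph{zero surgery} on $Y$ is $N(Y) = \langle Y,U \rangle$.
\end{enumerate}
\end{definition}

The surface $D_2$ deformation retracts onto its inner circles joined by an arc. Hence $(Y \cs Y')/\mu$ is chain equivalent to $Y/\mu \oplus Y'/\mu$, and $Y \cs Y'$ is an algebraic exterior with module $H \oplus H'$.

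\begin{lemma}\label{lem:planar}
Up to $\simeq$, the sum is associative and commutative with identity $U$. Moreover there is an equivalence
\[\langle Y \cs Z, Y' \rangle \simeq \langle Y, Y' \cs \ol{Z} \rangle\]
which respects the three modules and, up to homotopy, the meridian.
\end{lemma}

\begin{proof}
An orientation preserving homeomorphism between the boundaries of two compact connected oriented planar surfaces extends over the surfaces. Its product with the identity of $S^1$ induces an equivalence of the pairs $\Pi(F)$, because two fundamental chains with the same boundary are homologous.

In the associative and commutative laws, the two sides are obtained by attaching the same exteriors to $\Pi(F)$ for such a surface $F$, so they are equivalent. In the displayed formula, both sides are obtained by attaching $Y$, $Z$ and $-Y'$ to $\Pi(F)$ for a pair of pants $F$. All the meridians $S^1 \times \mathrm{pt}$ are homotopic in $S^1 \times F$. Finally, $Y \cs U$ is $Y$ with a collar $\Pi(S^1 \times I)$ attached, and the collar collapses onto $E$.
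\end{proof}

Let $K$ be a knot with exterior $X_K$, zero framed surgery $M_K$ and Alexander module $H_K = H_1(X_K;\La)$. Parametrise $\partial X_K$ by the meridian and the longitude. The meridian maps to $t \in \Z \ltimes H_K$, and the longitude maps to the identity, since it lies in the second derived subgroup. Thus $Y_K = C(X_K;R_{H_K})$ has boundary $E$. It is an algebraic exterior, since $X_K$ is a homology circle with connected infinite cyclic cover.

\begin{proposition}\label{prop:knots}
We have $N(Y_K) \simeq C(M_K;R_{H_K})$ and $Y_{K \cs J} \simeq Y_K \cs Y_J$.
\end{proposition}

\begin{proof}
The manifold $M_K$ is $X_K \cup -(S^1 \times D^2)$. The manifold $X_{K \cs J}$ is the union of $X_K$, $X_J$ and $S^1 \times D_2$, where the circle factor is the meridian and $\partial D_2$ consists of the three longitudes. Its Alexander module is $H_K \oplus H_J$. The longitudes generate $\pi_1(D_2)$ and are trivial in $\Z \ltimes (H_K \oplus H_J)$, so over $S^1 \times D_2$ the cover is induced from $\R \times D_2$.
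\end{proof}

\section{Concordance of Algebraic Exteriors}\label{sec:conc}

\begin{definition}\label{def:conc}
Algebraic exteriors $Y$ and $Y'$ are \emph{concordant}, written $Y \sim Y'$, if there are $\La$-module homomorphisms $f \colon H \to A$ and $f' \colon H' \to A$, and a $4$-dimensional Poincar\'e pair $V$ over $R_A$ with boundary $\langle Y,Y' \rangle$, such that
\begin{enumerate}
\item $H_*(V/\mu;\Z) = 0$;
\item there is an isomorphism $A \cong H_1(V;\La)$ under which $f$ and $f'$ are the maps induced by the inclusions of $Y$ and $Y'$.
\end{enumerate}
\end{definition}

Condition (1) says that $Y \to V$ and $Y' \to V$ are $\Z$-homology equivalences. The definition involves only the complex $\langle Y,Y' \rangle$ with its modules and meridian. Lemma~\ref{lem:planar} therefore gives
\begin{equation}\label{eq:move}
Y \cs Z \sim Y' \quad \Longleftrightarrow \quad Y \sim Y' \cs \ol{Z}.
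\end{equation}

\begin{proposition}\label{prop:equiv}
Concordance is an equivalence relation, and $Y \simeq Y'$ implies $Y \sim Y'$.
\end{proposition}

\begin{proof}
If $Y \simeq Y'$ then $\langle Y,Y' \rangle \simeq \langle Y,Y \rangle$, and Lemma~\ref{lem:glue}(2) is a concordance with $A = H$. For symmetry, replace $V$ by $-V$.

Suppose $(A_1,V_1)$ is a concordance from $Y$ to $Y'$ and $(A_2,V_2)$ is one from $Y'$ to $Y''$. Let $A$ be the pushout of $A_1 \leftarrow H' \to A_2$, and form $V = V_1 \cup_{Y'} V_2$ over $R_A$ by Lemma~\ref{lem:glue}(1). Condition (1) follows from the Mayer-Vietoris sequence relative to $\mu$. The map $H_0(Y';\La) \to H_0(V_1;\La)$ is injective, since its composite with the map to $H_0(V_1;\Z)$ is an isomorphism. So the sequence
\[H' \to A_1 \oplus A_2 \to H_1(V;\La) \to 0\]
is exact, which gives (2).
\end{proof}

\begin{proposition}
The concordance classes of algebraic exteriors form an abelian group under $\cs$.
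\end{proposition}

\begin{proof}
Applying \eqref{eq:move} to $Y \cs Z \sim Y \cs Z$ gives
\begin{equation}\label{eq:cancel}
Y \sim (Y \cs Z) \cs \ol{Z}
\end{equation}
for all $Y$ and $Z$. If $Y \sim Y'$, then $Y \sim (Y' \cs Z) \cs \ol{Z}$ by \eqref{eq:cancel} for $Y'$ and transitivity. Now \eqref{eq:move} gives $Y \cs Z \sim Y' \cs Z$. So the sum is defined on classes, which form an abelian monoid by Lemma~\ref{lem:planar}. Taking $Y=U$ in \eqref{eq:cancel} shows that $\ol{Z}$ is an inverse of $Z$.
\end{proof}

\begin{definition}
This group is the \emph{second order algebraic knot concordance group} $\AC_2$.
\end{definition}

\begin{remark}\label{rem:compare}
The boundary of a triad in \cite[Section~3]{P} depends on two group elements, a meridian $g_1$ and half a longitude $l_a$. An inner automorphism and a change of basis make them $t$ and $1$. The triad then amounts to a Poincar\'e pair with boundary the torus, and Powell's sum and concordance relation become those above. We have added the condition $H_0(Y/\mu;\La)=0$. It holds for knots, and it makes the Mayer-Vietoris sequence in Proposition~\ref{prop:equiv} end in zero, as the corresponding sequence in \cite{P} is taken to do. Nothing below depends on this comparison.
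\end{remark}

\section{$(1.5)$-Solvable Knots are Trivial in $\AC_2$}\label{sec:solv}

We write $\lambda$ for the intersection form of a $4$-dimensional Poincar\'e pair. For a pair $V$ over $R_A$, a \emph{Lagrangian with duals} consists of classes $\ell_1,\dots,\ell_k \in H_2(V;R_A)$ and $m_1,\dots,m_k \in H_2(V;\La)$ whose images together form a basis of $H_2(V;\Z)$, such that
\[\lambda(\ell_i,\ell_j) = 0 \in R_A, \qquad \lambda(\ell_i,m_j) = \delta_{ij} \in \La.\]
If $K$ is $(1.5)$-solvable \cite[Definition~1.2]{COT}, then $M_K$ bounds a compact connected oriented $4$-manifold $W$ such that $H_1(M_K;\Z) \to H_1(W;\Z)$ is an isomorphism and $C(W;R_A)$ has a Lagrangian with duals, where $A = H_1(W;\La)$. This is all that we use of the definition.

\begin{theorem}\label{thm:solv}
If $K$ is $(1.5)$-solvable then $Y_K \sim U$.
\end{theorem}

\begin{lemma}\label{lem:surgery}
Let $(V,N,\Phi)$ be a $4$-dimensional Poincar\'e pair over $R_A$ which has a Lagrangian with duals. Then $N$ is also the boundary of a pair $V'$ with $H_2(V';\Z)=0$, and there are isomorphisms
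\[H_i(V';\Z) \cong H_i(V;\Z) \quad (i \neq 2), \qquad H_1(V';\La) \cong H_1(V;\La)\]
which commute with the maps from $N$.
\end{lemma}

\begin{proof}
Let $L$ be free on $e_1,\dots,e_k$ in degree $3$, and let $L'$ be free on $e_1',\dots,e_k'$ in degree $1$. Relative cocycles dual to the $\ell_i$ are the coordinates of a map $\alpha \colon V \to L'$ of degree $-1$, with $\alpha d=0$ and $\alpha|_N=0$. Put $\beta_s = (1 \otimes \alpha)\Phi_s$. Then $\beta_0 = \sum c_i \otimes e_i'$, where $c_i$ is a cycle representing $\pm\ell_i$. The coordinates of $\alpha(c_i)$ are intersection numbers of the $\ell_j$, so $\alpha(c_i)=0$. We can therefore define a complex
\[V' = L' \oplus V \oplus L, \qquad d'e_i' = 0, \quad d'x = dx + \alpha x \;\; (x \in V), \quad d'e_i = c_i.\]
It contains $N$ as a subcomplex.

\emph{The structure chain.} Let $\kappa = \sum e_i \otimes e_i'$, so that $d'\kappa = \beta_0$. Define
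\[\Phi'_0 = \Phi_0 - T\beta_1 - (1+T)\kappa, \qquad \Phi'_s = \Phi_s - (-1)^sT\beta_{s+1} \quad (s \geq 1).\]
We claim that $\partial\Phi' = \partial\Phi$. The map $1 \otimes \alpha$ anticommutes with $d$ and kills $\partial\Phi \in \QQ(N)$. Also $(\alpha \otimes 1)\beta_{s+1}=0$ for degree reasons. Hence
\[d'\beta_{s+1} = -(1 \otimes \alpha)\big(1-(-1)^sT\big)\Phi_s = -\beta_s + (-1)^sT(\alpha \otimes 1)\Phi_s.\]
Since $d'\Phi_s = d\Phi_s + (\alpha \otimes 1)\Phi_s + \beta_s$, we obtain
\[d'\big(\Phi_s - (-1)^sT\beta_{s+1}\big) = d\Phi_s + \big(1+(-1)^sT\big)\beta_s.\]
For $s=0$ the last term is cancelled by $d'(1+T)\kappa$. For $s \geq 1$ it equals $(1+(-1)^sT)(\Phi'_{s-1} - \Phi_{s-1})$, where for $s=1$ we use $(1-T)(1+T)\kappa=0$. This proves the claim.

\emph{Duality.} Filter $V'$ by the subcomplexes $L' \subset L' \oplus V \subset V'$, and give $(V'/N)^{4-*}$ the dual filtration. The slant product with $\Phi'_0$ preserves the filtrations. On the middle quotient it is the duality of $V$, and on the outer two it is the isomorphism given by $\kappa$. So $V'$ is a Poincar\'e pair.

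\emph{Homology.} Use $\La$ or $\Z$ coefficients, and let $V'' = L' \oplus V$. The connecting map of $0 \to L' \to V'' \to V \to 0$ is $\alpha_* \colon H_2(V) \to L'$, which is onto because of the classes $m_j$. So the projection $V'' \to V$ is a homology isomorphism outside degree $2$, and $H_2(V'') = \ker\alpha_*$. Over $\Z$ this kernel has the $\ell_i$ as a basis. The complex $V'$ is obtained from $V''$ by attaching $3$-cells along the $c_i$. This kills $H_2(V'';\Z)$, and changes neither the other integral homology groups nor $H_1(V'';\La)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solv}]
Let $W$ and $A$ be as above, and let $f \colon H_K \to A$ be induced by inclusion. The boundary of $C(W;R_A)$ is equivalent to $\langle Y_K,U \rangle$, with scalars extended along $f$. We have $H_3(W;\Z) \cong H^1(W,M_K;\Z)=0$, so the meridian carries the integral homology of $W$ outside degree $2$. The pair $V'$ of Lemma~\ref{lem:surgery} therefore satisfies both conditions of Definition~\ref{def:conc}.
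\end{proof}

By Proposition~\ref{prop:knots}, the map $K \mapsto [Y_K]$ is additive. By Theorem~\ref{thm:solv} it vanishes on $(1.5)$-solvable knots, and in particular on slice knots. So it induces a homomorphism $\C/\F_{(1.5)} \to \AC_2$. This proves Theorem~\ref{thm:main}(1).

\section{The Blanchfield Form}\label{sec:first}

We begin with the homology of zero surgeries, and of the cobordism between them given by a concordance.

\begin{lemma}\label{lem:zero}
Let $N=N(Y)$ and $N'=N(Y')$.
\begin{enumerate}
\item We have $H_0(N;\La)=\Z$, $H_1(N;\La)=H$ and $H_*(N;\Z) \cong H_*(S^1 \times S^2;\Z)$.
\item A concordance $(A,V)$ from $Y$ to $Y'$ gives a Poincar\'e pair $\wh{V}$ over $R_A$ with boundary $N \oplus -N'$. Both $N \to \wh{V}$ and $N' \to \wh{V}$ are $\Z$-homology equivalences, and on $H_1(-;\La)$ they induce $f \colon H \to A$ and $f' \colon H' \to A$.
\item The complexes $E$, $Y$, $N$, $V$ and $\wh{V}$ are acyclic over $\Q(t)$. They are also acyclic over $\K$, for any homomorphism to $S$ from the module over which they are defined.
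\end{enumerate}
\end{lemma}

\begin{proof}
(1) The only $\La$-homology of $N/Y = U/E$ is a copy of $\La/(t-1)$ in degree $2$, generated by the disc bounding the longitude. Since $t-1$ is injective on $H$, the longitude vanishes in $H_1(Y;\La)$, and hence in $H_1(Y;\Z)$. So $Y \to N$ is an isomorphism on $H_0$ and $H_1$ with either coefficients. Poincar\'e duality gives the remaining integral homology.

(2) Insert a collar $\Pi(S^1 \times I)$ between $Y$ and $-Y'$ in the boundary of $V$, and attach $\Pi(D^2 \times I)$ along it by Lemma~\ref{lem:glue}(1). The result $\wh{V}$ has boundary $N \oplus -N'$ and is chain equivalent to $V \cup_E U$. Thus $N \to \wh{V}$ has the same cone as $Y \to V$, and likewise for $N'$. As in (1), attaching $U$ does not change $H_1(V;\La)$.

(3) The complex $\mu$ is equivalent to $t-1 \colon \La \to \La$, so it is acyclic over both fields. So are $E$ and $U$, by the K\"unneth theorem. The quotients $Y/\mu$ and $V/\mu$ are acyclic by Lemma~\ref{lem:strebel}. The rest follows from exact sequences.
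\end{proof}

The \emph{Blanchfield form} $\Bl \colon H \times H \to \Q(t)/\La$ of $Y$ is adjoint to the composite
\[H = H_1(N;\La) \cong H^2(N;\La) \cong H^1(N;\Q(t)/\La) \to \Hom_\La(H,\Q(t)/\La)\]
of Poincar\'e duality, the inverse Bockstein and evaluation. The Bockstein is invertible by Lemma~\ref{lem:zero}(3). Explicitly, let $a$ be a cocycle dual to $x$ and write $a = \delta b$, with $b$ a $\Q(t)$-valued cochain. Then $\Bl(x,x') = b(x')$ modulo $\La$. For $Y_K$ this is the usual definition of the Blanchfield form of $K$.

\begin{proposition}\label{prop:blanchfield}
The form $\Bl$ is non-singular and Hermitian. The form of $Y \cs Y'$ is $\Bl \oplus \Bl'$.
\end{proposition}

\begin{proof}
The kernel of the evaluation map is $\Ext^1_\La(\Z,\Q(t)/\La)$, and its cokernel embeds in $\Ext^2_\La(\Z,\Q(t)/\La)$. Both vanish, because $\Z = \La/(t-1)$ and $\Q(t)/\La$ is divisible.

For the Hermitian property (compare \cite{P16}), let $\theta$ be the structure chain of $N$, and choose $a' = \delta b'$ dual to $x'$. Then $\Bl(x,x')$ is the value $\theta_0(a',b)$ of $a' \otimes b$ on $\theta_0$. Evaluating $d\theta_0=0$ on $b' \otimes b$ gives $\theta_0(a',b) = \theta_0(b',a)$. Evaluating $d\theta_1 = -(1-T)\theta_0$ on $b' \otimes a$ gives
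\[\theta_0(b',a) - \ol{\theta_0(a,b')} = \pm\theta_1(a',a) \in \La.\]
So $\Bl(x,x') = \ol{\Bl(x',x)}$.

For $x \in H_1(Y;\La)$ we can choose $a$ and $b$ on $Y/E$, by the duality of $Y$ and the $\Q(t)$-acyclicity of $Y/E$. Extended by zero, these cochains serve in both $N(Y)$ and $N(Y \cs Y')$, and $b$ vanishes on $Y'$. The same holds with $Y$ and $Y'$ exchanged, which proves additivity.
\end{proof}

We also write $\Bl \colon H_\Q \times H_\Q \to S$ for the rational form. A \emph{metaboliser} is a submodule $P$ with $P = P^\perp$.

\begin{proposition}\label{prop:duality}
For a concordance from $Y$ to $Y'$, the submodule
\[P = \{(p,q) \in H_\Q \oplus H'_\Q \mid f(p) = f'(q)\}\]
is a metaboliser for $\Bl \oplus -\Bl'$. For each $(p,q) \in P$ there is a homomorphism $\chi \colon A \to S$ with $\chi f = \Bl(p,-)$ and $\chi f' = \Bl'(q,-)$.
\end{proposition}

\begin{proof}
Use $\La_\Q$ coefficients, and let $j = (f,f')$. The following diagram has exact top row and commutes up to sign.
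\[\xymatrix{H_2(\wh{V},\partial\wh{V}) \ar[r] \ar[d]_\cong & H_\Q \oplus H'_\Q \ar[r]^-{j} \ar[d]^{\Bl \oplus -\Bl'}_\cong & A_\Q \\
\Hom(A_\Q,S) \ar[r]^-{j^*} & \Hom(H_\Q \oplus H'_\Q,S) & }\]
Both vertical maps are composites of duality, the inverse Bockstein and evaluation. They are isomorphisms because $\wh{V}$ and its boundary are $\Q(t)$-acyclic and $S$ is injective.

Thus an element lies in $\ker j$ if and only if its adjoint has the form $\chi j$. As $S$ is injective, this happens if and only if its adjoint vanishes on $\ker j$. So $\ker j$ is a metaboliser. The isometry $(p,q) \mapsto (p,-q)$ takes $P$ to $\ker j$, and the adjoint of $(p,-q)$ is $(\Bl(p,-),\Bl'(q,-))$.
\end{proof}

Levine's group $\AC_1$ is the Witt group of non-singular Hermitian $\Q(t)/\La$-valued forms on finitely generated $\La$-modules on which $1-t$ is bijective. The surjection $\C \to \AC_1$ sends a knot to its Blanchfield form \cite{Levine,Kearton,R03}.

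\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $Y \sim Y'$ and $\mathcal{H} = H \oplus H'$. Since $(1-t)\mathcal{H} = \mathcal{H}$, this module is annihilated by some $\Delta \in \La$ with $\Delta(1)=1$. The form $\Bl \oplus -\Bl'$ takes values in $\Delta^{-1}\La/\La$, which embeds in $S$ by Gauss's lemma. By non-singularity $\mathcal{H}$ is $\Z$-torsion free, and orthogonality in $\mathcal{H}$ can be tested in $\mathcal{H}_\Q$. So if $P$ is the metaboliser of Proposition~\ref{prop:duality}, then $P \cap \mathcal{H}$ is a metaboliser for the integral form.

Together with Proposition~\ref{prop:blanchfield}, this shows that $[Y] \mapsto [H,\Bl]$ is a homomorphism $\AC_2 \to \AC_1$. Its composite with $\C \to \AC_2$ is Levine's map, so it is onto.
\end{proof}

\section{The Obstructions of Cochran, Orr and Teichner}\label{sec:cot}

We recall these obstructions in the form given in \cite[Section~7]{P}. Let $K$ be a knot. Each $p \in (H_K)_\Q$ determines a representation
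\[\phi_p \colon \pi_1(M_K) \to \Z \ltimes H_K \to \G, \qquad (n,h) \mapsto (n,\Bl(p,h)),\]
and hence a $\K$-acyclic Poincar\'e complex $N_p = C(M_K;\Q\G)$. The obstruction $B(N_p)$ is its class in $L^4(\Q\G,\Q\G - \{0\})$. This is the group of $\K$-acyclic $3$-dimensional Poincar\'e complexes over $\Q\G$, modulo boundaries of $\K$-acyclic pairs \cite[Chapter~3]{R81}. The \emph{$(1.5)$-level obstructions of $K$ vanish} if $\Bl$ has a metaboliser $P$ such that $B(N_p)=0$ for all $p \in P$.

Powell's pointed set records all the $N_p$ at once.

\begin{definition}[{\cite[Section~7]{P}}]\label{def:cot}
A \emph{family} consists of a rational Blanchfield form $(H_\Q,\Bl)$ and, for each $p \in H_\Q$, a $\K$-acyclic $3$-dimensional Poincar\'e complex $N_p$ over $\Q\G$ together with an isometry $H_\Q \cong H_1(N_p;\La_\Q)$. Each $N_p$ must have the rational homology of $S^1 \times S^2$, and $N_0$ must be induced from $\La_\Q$. Isomorphic families are identified.

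Two families are \emph{related} if $\Bl \oplus -\Bl'$ has a metaboliser $P$ such that, for each $(p,q) \in P$, the complex $N_p \oplus -N'_q$ is the boundary of a pair $V_{p,q}$ over $\Q\G$ for which
\begin{enumerate}
\item $N_p \to V_{p,q}$ and $N'_q \to V_{p,q}$ are isomorphisms on $H_1(-;\Q)$;
\item $P$ is the kernel of $H_\Q \oplus H'_\Q \to H_1(V_{p,q};\La_\Q)$;
\item the intersection form on $H_2(V_{p,q};\K)$ is zero in the Witt group $L^0(\K)$.
\end{enumerate}
The set $\COT$ is the quotient by the equivalence relation which this generates. Its base point is the family of the unknot.
\end{definition}

Powell shows that the relation is already transitive, but we shall not need this.

For $\rho$-invariants we quote two facts. The first is that the $L^{(2)}$-signature is a homomorphism $\sigma^{(2)} \colon L^0(\K) \to \R$, which agrees with the ordinary signature $\sigma$ over $\Q$ on forms that are non-singular over $\Q\G$. This is \cite[Section~5 and Proposition~5.12]{COT}, which applies to the torsion-free amenable group $\G$ by \cite{HK}. The second is that $L^4(\Q\G) \cong L^0(\Q\G)$, since $2$ is invertible \cite[Part~I, \S\S3--4]{R80}. Together they give $\sigma^{(2)}(X) = \sigma(X)$ for every $4$-dimensional Poincar\'e complex $X$ over $\Q\G$.

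\begin{proposition}\label{prop:rho}
Let $N$ be a $\K$-acyclic $3$-dimensional Poincar\'e complex over $\Q\G$ which is the boundary of a pair $V$. Then
\[\rho(N) := \sigma^{(2)}\big(H_2(V;\K),\lambda\big) - \sigma\big(H_2(V;\Q),\lambda\big)\]
does not depend on $V$. If $(M_K,\phi_p)$ bounds a $4$-manifold over $\G$, then $\rho(N_p)$ is the Cheeger-Gromov invariant $\rho(M_K,\phi_p)$.
\end{proposition}

\begin{proof}
Given a second pair $V'$, let $X = V \cup_N -V'$. Over $\K$ the form of $X$ is $\lambda \oplus -\lambda'$, because $N$ is acyclic. Over $\Q$, the image of $H_2(N)$ in $H_2(X)$ is isotropic, and its orthogonal complement is the image of $H_2(V) \oplus H_2(V')$. Hence $\sigma(X) = \sigma(V) - \sigma(V')$. The equation $\sigma^{(2)}(X) = \sigma(X)$ now gives independence of $V$. When $V$ is the complex of a $4$-manifold, the definition is the signature defect formula for the Cheeger-Gromov invariant \cite[Section~5]{COT}.
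\end{proof}

The last statement covers the invariants used in \cite{COT} to obstruct $(1.5)$-solvability, since their representations extend over a $(1)$-solution.

\section{Extracting the Second Order Obstructions}\label{sec:extract}

Let $Y$ be an algebraic exterior and let $p \in H_\Q$. Extending scalars along $\Bl(p,-) \colon H \to S$ gives a complex
\[N_p(Y) = \Q\G \otimes_{R_H} N(Y).\]
By Lemma~\ref{lem:zero} these complexes form a family. By Proposition~\ref{prop:knots}, the family of $Y_K$ is the family of $K$. Thus the following theorem implies parts (3) and (4) of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:extract}
Let $Y \sim Y'$, and let $P$ be the metaboliser of Proposition~\ref{prop:duality}.
\begin{enumerate}
\item The families of $Y$ and $Y'$ are related via $P$. Hence taking families defines a map of pointed sets $\AC_2 \to \COT$.
\item For $(p,q) \in P$ we have $B(N_p(Y)) = B(N_q(Y'))$. If one of $\rho(N_p(Y))$ and $\rho(N_q(Y'))$ is defined, then so is the other, and they are equal.
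\item If $Y'=U$, then $P$ is a metaboliser for $\Bl$, and $B(N_p(Y))=0$ and $\rho(N_p(Y))=0$ for all $p \in P$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $(p,q) \in P$ choose $\chi \colon A \to S$ as in Proposition~\ref{prop:duality}, and use it to form $V_{p,q} = \Q\G \otimes_{R_A} \wh{V}$. The equations for $\chi f$ and $\chi f'$ say that its boundary is $N_p(Y) \oplus -N_q(Y')$. By Lemma~\ref{lem:zero} it is $\K$-acyclic, and the inclusion of either end is a $\Q$-homology equivalence. This gives conditions (1) and (3) of Definition~\ref{def:cot}. To obtain condition (2), compose the inclusion of $N_q(Y')$ with $-1$, which preserves its structure chain. The map on $H_1(-;\La_\Q)$ becomes $(f,-f')$, whose kernel is $P$. This proves (1).

Since $V_{p,q}$ is $\K$-acyclic, the two classes $B$ agree. Gluing $V_{p,q}$ to a pair bounded by one of its ends changes neither the homology nor the intersection form, over $\K$ or over $\Q$. This proves (2).

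Finally $N_0(U)$ is the complex of $S^1 \times S^2$. It bounds $\Pi(D^3)$, which is $\K$-acyclic and has no second rational homology. So (3) follows from (2).
\end{proof}

We finish by showing that the invariants $\rho$ detect classes on which the Blanchfield form gives no information. Write $\rho_0(J)$ for the integral of the Levine-Tristram signature function of a knot $J$. We quote three results.
\begin{itemize}
\item There are knots $J_1,J_2,\dots$ for which the numbers $\rho_0(J_i)$ are linearly independent over $\Z$ \cite[Proposition~2.6]{COT2}.
\item The $\rho$-invariant of a representation to $\G$ vanishes if the representation extends over a slice disc exterior \cite[Theorem~4.2]{COT}.
\item Infection by $J$ along a curve $\eta$ in the commutator subgroup adds $\rho_0(J)$ to the $\rho$-invariant of $\phi_p$ if $\phi_p(\eta) \neq 1$, and otherwise leaves it unchanged \cite[Lemma~2.3]{CHL}.
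\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
The ribbon knot $9_{46}$ has rational Alexander module
\[\La_\Q/(t-2) \oplus \La_\Q/(2t-1).\]
The summands are generated by the meridians of the two bands of its standard Seifert surface. Each summand is the kernel of the map to the Alexander module of one of the two ribbon discs obtained by cutting a band. Let $K_i$ be the result of tying $J_i$ into both bands. It has the Blanchfield form of $9_{46}$, so its class lies in the kernel of $\AC_2 \to \AC_1$.

Suppose that a non-trivial linear combination $K$ of the $K_i$ is zero in $\AC_2$. Write $K$ as a connected sum of knots $\pm K_i$, in which each $i$ occurs with only one sign. Let $P \neq 0$ be the metaboliser given by Theorem~\ref{thm:extract}(3). The module $(H_K)_\Q$ is the direct sum of its two primary parts, so $P$ contains an element $p \neq 0$ of one of them, say $H_+$.

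The homomorphism $\Bl(p,-)$ vanishes on $H_+$, and its image is a one-dimensional $\Q$-vector space. So $\phi_p$ factors through a group $\Z \ltimes \Q$. The Wang sequence gives $H_3(\Z \ltimes \Q;\Z)=0$, so $(M_K,\phi_p)$ bounds a $4$-manifold over $\G$. Proposition~\ref{prop:rho} and Theorem~\ref{thm:extract}(3) now give $\rho(M_K,\phi_p)=0$.

On the other hand, $K$ is obtained by infection from a connected sum of copies of $\pm 9_{46}$. That knot has a ribbon disc with kernel $H_+$. Since $S$ is injective, its representation $\phi_p$ extends over the exterior of this disc, and so has $\rho$-invariant zero. In a given summand, $\phi_p$ is non-trivial on exactly one band meridian if the corresponding component of $p$ is non-zero, and on neither otherwise. Therefore $\rho(M_K,\phi_p)$ is a non-empty sum of terms $\pm\rho_0(J_i)$, in which each $i$ occurs with only one sign. This contradicts linear independence.
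\end{proof}

\end{document}
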